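\documentclass[reprint,amsmath,amssymb,aps,longbibliography]{revtex4-1}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}
\newcommand{\Op}{\mathrm{Op}}

\begin{document}

\title{Lyapunov Spectrum on Complexity Geometry up to the Ehrenfest Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This article determines for how long the complexity distance between two wavefunctions reproduces classical sensitivity to initial conditions. We introduce a complexity geometry that connects wavefunctions of arbitrary shape, and prove that its response to a perturbation follows the classical Jacobian along every Lyapunov regular trajectory of a nonlinear system. The perturbation may be arbitrarily far below the Planck scale, and time may grow as $\ln(1/\hbar)$. For a coherent state, i) each Lyapunov exponent $\lambda_i$ is recovered until $\ln(1/\hbar)/[2\lambda_1+2\max(-\lambda_i,0)]$, which is the full Ehrenfest time when $\lambda_i\ge0$, ii) the out-of-time order correlators give the same spectrum, and iii) the limits for the largest and smallest exponents cannot be improved in general. For one degree of freedom, the contracting response turns around at half the Ehrenfest time unless an explicit classical coefficient vanishes.
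\end{abstract}

\maketitle

Nearby trajectories of a chaotic classical system separate exponentially, whereas two wavefunctions keep their overlap forever. A quantum theory of sensitivity to initial conditions therefore needs a distance other than the inner product. As $\hbar\to0$, this distance should return what the classical theory provides: a whole spectrum of Lyapunov exponents for each trajectory.

Circuit complexity in its geometric form~\cite{Nielsen} is a candidate~\cite{BrownSusskind,Magan,Bueno}. Yan and Chemissany~\cite{YC} built a linear response theory for it. They argued that the response matrix becomes the classical Jacobian, and related it to the out-of-time order correlator (OTOC)~\cite{Larkin,Gharibyan}. Their argument uses only the Heisenberg generators and treats a wave packet as a rigidly displaced point, which is exact for quadratic Hamiltonians. Under nonlinear forces, however, the perturbed and unperturbed packets acquire different shapes, and no displacement connects them. They suggested adding further generators at a high cost, but gave no error estimate.

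Optimal transport supplies other distances~\cite{Monge,Wang,Hashimoto}. The strongest rigorous result we know is due to Cotler and Hern\'andez~\cite{CH}, who proved that a large class of transport distances recovers the classical global expansion rate. That rate is a single number, maximized over all states. It is obtained by sending $\hbar\to0$ before $t\to\infty$, and for initial separations much larger than $\sqrt\hbar$. Logarithmic times are accessible to semiclassical analysis, but with restrictions. Egorov's theorem is controlled by a global expansion rate~\cite{BR}. The Gaussian approximation~\cite{CR} fails at one third of the time a packet needs to become macroscopic, and longer-time descriptions use additional hyperbolic structure~\cite{Schubert,Taboada}.

Here we prove that complexity recovers the entire spectrum of an individual trajectory. We work in the joint limit $\hbar\to0$, $t\to\infty$, with no lower bound on the separation and no assumption of uniform hyperbolicity. We also locate the end of this correspondence, and show that contracting directions lose it before expanding ones. Finally, we show that fixed penalties on the additional generators can erase the negative exponent altogether. This is why our cost function extends that of Ref.~\cite{YC} in a different way.

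\vspace{5pt}
\emph{Complexity---}
Consider $n$ degrees of freedom in dimensionless units, with $r=(q,p)$, $[r_j,r_k]=i\hbar J_{jk}$ and $J=\left(\begin{smallmatrix}0&\mathbb I\\-\mathbb I&0\end{smallmatrix}\right)$. All wavefunctions are Schwartz functions. A protocol is an evolution $i\hbar\partial_\sigma\phi=G(\sigma)\phi$, where $G(\sigma)$ is a piecewise continuous family of Hermitian operators preserving the Schwartz space. We charge each generator for the largest phase space speed it can produce,
\begin{equation}\label{eq:cost}
\mathcal F(G)\equiv\sup_{|u|=1}\frac1\hbar\big\|[G,u\cdot r]\big\|.
\end{equation}
The state complexity $\mathcal C^s[\phi_1,\phi_2]$ is the infimum of $\int\mathcal F\,d\sigma$ over protocols that take $\phi_1$ to $\phi_2$ up to a phase. The unitary complexity $\mathcal C^u$ is the same infimum over protocols that generate a given unitary.

The quantity (\ref{eq:cost}) is a bosonic Lipschitz seminorm. Such seminorms have been applied to observables, to define transport distances~\cite{RD,KR} and complexity measures~\cite{Araiza}. We apply it to the controls instead. The resulting geometry has three basic properties.

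First, it extends the Heisenberg cost of Ref.~\cite{YC}. The operator $M_v=v\cdot Jr$ satisfies $(i/\hbar)[M_v,r]=v$ and generates the displacement $D(v)=e^{-iM_v/\hbar}$. Its cost is $|v|$, and the identity is free.

Second, any two states are connected. Let $\|\phi\|=1$, and let $\xi$ be a vector with $\langle\phi|\xi\rangle$ real. The Hermitian operator
\begin{equation}
\Gamma=|\xi\rangle\langle\phi|+|\phi\rangle\langle\xi|-\langle\phi|\xi\rangle\,|\phi\rangle\langle\phi|
\end{equation}
maps $\phi$ to $\xi$. With $\|r\phi\|^2\equiv\sum_j\|r_j\phi\|^2$, its cost obeys
\begin{equation}\label{eq:rank2}
\mathcal F(\Gamma)\le\big(2\|r\xi\|+4\|\xi\|\,\|r\phi\|\big)/\hbar .
\end{equation}
Taking $\xi=i\hbar\partial_\sigma\phi$ along a great circle gives a protocol of finite cost.

Third, the cost limits how fast a state can move or change its width $S\equiv(\sum_j\mathrm{Var}\,r_j)^{1/2}$. The velocities $X_j=(i/\hbar)[G,r_j]$ give $\partial_\sigma\langle r_j\rangle=\langle X_j\rangle$ and $\partial_\sigma S^2=2\sum_j\mathrm{Cov}(r_j,X_j)$, where $\mathrm{Cov}$ is the symmetrized covariance. Hence
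\begin{equation}\label{eq:speed}
|\partial_\sigma\langle r\rangle|\le\mathcal F,\qquad|\partial_\sigma S|\le\sqrt{2n}\,\mathcal F .
\end{equation}
The identity
\begin{equation}\label{eq:duhamel}
[G,e^{iX}]=i\int_0^1d\sigma\,e^{i\sigma X}[G,X]\,e^{i(1-\sigma)X}
\end{equation}
similarly gives $|\partial_\sigma\langle e^{ik\cdot r}\rangle|\le|k|\mathcal F$. These expectation values determine the state, so $\mathcal C^s$ is a metric on rays.

\vspace{5pt}
\emph{Linear response---}
Let $H=\Op(h)$ be the Weyl quantization of a real function $h(z,t)$, smooth in $z$ and piecewise continuous in $t$. We assume that its $z$-derivatives of each order $\ge2$ are bounded, uniformly in $z$ and $t$. The propagator $U=U(t)$ then exists and preserves the Schwartz space~\cite{MR}. Kicked systems are included by alternating two Hamiltonians.

Perturb the initial state $\psi$ along a unit vector $v$, writing $\psi^\sigma=D(\sigma v)\psi$, and set
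\begin{equation}
r(t)=U^\dagger rU,\qquad Z_t(v)=\frac i\hbar[M_v,r(t)].
\end{equation}
We consider three measures of the response:
\begin{equation}\label{eq:responses}
\begin{aligned}
\mathcal N_t(v)&=\epsilon^{-1}\,\mathcal C^s[U\psi,U\psi^\epsilon],\\
R_tv&=\langle\psi|Z_t(v)|\psi\rangle,\\
\mathcal O_t(v)^2&=\sum_j\|Z_t(v)_j\psi\|^2 .
\end{aligned}
\end{equation}
The first is the stretching of the complexity distance, and the third is an OTOC. The second extends the response matrix of Ref.~\cite{YC}. Indeed, the partial complexities of a Heisenberg protocol equal $\int\langle X_j\rangle d\sigma$. For a general protocol this integral is the change of $\langle r_j\rangle$, whose derivative in $\epsilon$ is $(R_tv)_j$.

If $f(v)$ is any of $\mathcal N_t(v)$, $|R_tv|$ and $\mathcal O_t(v)$, we define its spectrum by
\begin{equation}\label{eq:minmax}
\mu_i\equiv\inf_{\dim\mathcal V=2n-i+1}\ \sup_{v\in\mathcal V,\,|v|=1}f(v),
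\end{equation}
where $\mathcal V$ runs over subspaces of $\mathbb R^{2n}$. For $f=|R_tv|$, the $\mu_i^2$ are the eigenvalues of $R_t^TR_t$.

\vspace{5pt}
\emph{Classical limit---}
Let $z_t$ be a classical trajectory and $\Phi_t=\partial z_t/\partial z_0$ its Jacobian. The trajectory is Lyapunov regular if
\begin{equation}\label{eq:regular}
\Phi_t=P_t\,\mathrm{diag}(e^{\lambda_it})\,P_0^{-1},\qquad\|P_t^{\pm1}\|=e^{o(t)},
\end{equation}
with $\lambda_1\ge\dots\ge\lambda_{2n}$. Equilibria and periodic orbits are regular. By Oseledets' theorem~\cite{Oseledets}, so is almost every trajectory for any invariant probability measure, such as the Liouville measure on a compact energy shell.

Put $w=\hbar^\gamma$ with $0<\gamma\le\frac12$. A family of vectors $\psi$ is \emph{localized} at $z_0$ if $\|(r-z_0)^\alpha\psi\|\le C_\alpha w^{|\alpha|}$ for every ordered monomial. Coherent states are localized with $w=\sqrt\hbar$. Here and below, constants $C$ and $c$ do not depend on $\hbar$, $t$, $v$ or $\epsilon$. Define
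\begin{equation}
\rho=we^{\lambda_1t},\quad t_E=\frac{\ln(1/w)}{\lambda_1},\quad m=\max_{0\le s\le t}|\Phi_sv| .
\end{equation}
Thus $\rho$ is the expected size of the packet, and $t_E$ is the Ehrenfest time of this particular trajectory.

\smallskip
\textbf{Theorem 1.} \emph{Let $z_t$ be regular with $\lambda_1>0$, and let the normalized state $\psi$ be localized at $z_0$. Fix $\delta,\eta>0$. For sufficiently small $\hbar$, all $0\le t\le(1-\delta)t_E$, all unit $v$ and all $0<\epsilon\le w$, each of the three responses satisfies}
\begin{equation}\label{eq:main}
\big|\,f(v)-|\Phi_tv|\,\big|\le\hbar^{-\eta}\rho\,m .
\end{equation}

The error involves the history of the particular direction $v$, and not the largest stretching $\|\Phi_t\|$. This is what gives access to the smaller exponents. Write $\lambda^-=\max(-\lambda,0)$.

\smallskip
\textbf{Theorem 2.} \emph{Under the same assumptions, let $\hbar\to0$ and $t\to\infty$ with}
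\begin{equation}\label{eq:window}
t\le(1-\delta)\,t_i,\qquad t_i\equiv\frac{\ln(1/w)}{\lambda_1+\lambda_i^-}.
\end{equation}
\emph{Then $t^{-1}\ln\mu_i\to\lambda_i$ for each of the three responses, uniformly in $0<\epsilon\le w$.}
\smallskip

In particular, $t^{-1}\sum_{i\le n}\ln\mu_i$ tends to the sum of the positive exponents on the whole Ehrenfest window. By Pesin's formula~\cite{Pesin}, the Liouville average of this sum is the Kolmogorov--Sinai entropy. The proofs need only that $t=O(\ln\hbar^{-1})$ and that $\rho e^{\lambda_i^-t}$ is at most a positive power of $\hbar$. For $\lambda_1=0$, both theorems therefore hold on every logarithmic time scale.

To deduce Theorem 2, let $e_j$ be the columns of $P_0$. For unit $v$ in the span of $e_i,\dots,e_{2n}$, Eq.~(\ref{eq:regular}) gives $|\Phi_tv|\le e^{\lambda_it+o(t)}$ and $m\le e^{(\lambda_i+\lambda_i^-)t+o(t)}$. On the other hand, every $\mathcal V$ in Eq.~(\ref{eq:minmax}) contains a unit vector in the span of $e_1,\dots,e_i$. For that vector, $|\Phi_tv|\ge e^{\lambda_it-o(t)}$ and $m\le e^{\lambda_i^-t+o(t)}|\Phi_tv|$. In both cases the error in Eq.~(\ref{eq:main}), relative to the leading term, is at most $\hbar^{-\eta}\rho\,e^{\lambda_i^-t+o(t)}\le\hbar^{-\eta}w^\delta e^{o(t)}$. It vanishes for $\eta<\gamma\delta$, which proves Theorem 2.

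\vspace{5pt}
\emph{Operator trajectories---}
We now prove Theorem 1. The idea is to cut off the nonlinearity just outside the packet, solve the Heisenberg equations in operator norm, and then remove the cutoff.

The cost is invariant under displacements, so we may replace $U(s)$ by $D(z_s)^\dagger U(s)D(z_0)$. In this moving frame, states are localized at the origin. Up to a constant, the Hamiltonian has the symbol $\frac12x\cdot h''(z_s)x+Q_s(x)$, where $Q_s$ is the Taylor remainder of order three.

Fix $\kappa>0$ with $5\kappa<\min(\gamma\delta,\eta)$, and put $K=\hbar^{-\kappa}$. For small $\hbar$ we have $t\le K$. By Eq.~(\ref{eq:regular}), the matrices $\Phi_{s,s'}=\Phi_s\Phi_{s'}^{-1}$ also obey
\begin{equation}\label{eq:tempered}
\|\Phi_{s,s'}\|\le Ke^{\lambda_1(s-s')},\qquad0\le s'\le s\le t .
\end{equation}
Introduce the scales
\begin{equation}
L_s=Kwe^{\lambda_1s},\quad\ell_s=KL_s,\quad\theta=K^3\ell_t=K^5\rho .
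\end{equation}
Since $\rho\le w^\delta$, we have $\theta\to0$.

\emph{Step 1: the cutoff.} Let $\chi$ be smooth, equal to one on the unit ball and supported in the ball of radius two. Replace $Q_s$ by $\chi(x/\ell_s)Q_s$, and mark the resulting objects with a tilde. The nonlinear force $b_s=J\nabla[\chi(x/\ell_s)Q_s]$ is $\ell_s^2$ times a function of $x/\ell_s$ that stays in a bounded set of $C_c^\infty$. Hence
\begin{equation}\label{eq:fourier}
\begin{gathered}
\Op(b_s)=\int dk\,\hat b_s(k)\,e^{ik\cdot r},\\
\int dk\,|k|^j|\hat b_s(k)|\le C_j\ell_s^{2-j}.
\end{gathered}
\end{equation}
Write $b_s(\tilde r)=\int dk\,\hat b_s(k)e^{ik\cdot\tilde r(s)}$. The Heisenberg equation $d\tilde r/ds=Jh''(z_s)\tilde r+b_s(\tilde r)$ is exact, and gives
\begin{equation}\label{eq:B}
\tilde r(s)=\Phi_sr+B(s),\quad B(s)=\int_0^sds'\,\Phi_{s,s'}b_{s'}(\tilde r).
\end{equation}
The operator $B(s)$ has a Schwartz kernel, so all the commutator norms below are finite to begin with. For a vector of operators, we use the norm $(\sum_j\|B_j\|^2)^{1/2}$.

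\emph{Step 2: commutators.} Let $\nabla_v=(i/\hbar)[M_v,\,\cdot\,]$. By Eqs.~(\ref{eq:duhamel}) and (\ref{eq:fourier}), $\nabla_vb_s(\tilde r)=T_s(\nabla_v\tilde r(s))$, where $T_s$ is a linear map of norm at most $C\ell_s$. Now $\tilde Z_s(v)=\Phi_sv+W(s)$ with $W=\nabla_vB$. Equations (\ref{eq:tempered}) and (\ref{eq:B}) give
\[
\|W(s)\|\le CK\ell_s\int_0^sds'\,\big(m+\|W(s')\|\big).
\]
Taking the supremum over $s$ and using $\theta\to0$, we find
\begin{equation}\label{eq:W}
\|\tilde Z_s(v)-\Phi_sv\|\le C\theta m,\qquad s\le t .
\end{equation}

We also need iterated commutators, in the manner of Beals~\cite{Beals}. Let $\nabla^\alpha$ be a product of the derivations along the coordinate directions. We claim that
\begin{equation}\label{eq:beals}
\|\nabla^\alpha B(s)\|\le C_\alpha\,\theta L_s\,w^{-|\alpha|}.
\end{equation}
For $\alpha=0$ this follows from $\|b_s(\tilde r)\|\le C\ell_s^2$. For $|\alpha|\ge1$, iteration of Eq.~(\ref{eq:duhamel}) bounds $\|\nabla^\alpha e^{iX}\|$ by a finite sum of products $\|\nabla^{\alpha_1}X\|\cdots\|\nabla^{\alpha_j}X\|$, with nonzero parts $\alpha_1+\dots+\alpha_j=\alpha$. By induction and $\|\Phi_s\|\le L_s/w$, every proper part obeys $\|\nabla^{\alpha_l}\tilde r(s)\|\le CL_sw^{-|\alpha_l|}$. Since $L_s\le\ell_s$, Eq.~(\ref{eq:fourier}) yields
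\[
\|\nabla^\alpha b_s(\tilde r)\|\le C_\alpha\big(\ell_s\|\nabla^\alpha B(s)\|+\ell_s^2w^{-|\alpha|}\big).
\]
Insert this in Eq.~(\ref{eq:B}) and use $\|\Phi_{s,s'}\|\le KL_s/L_{s'}$. The quantity $Y=\sup_sw^{|\alpha|}\|\nabla^\alpha B(s)\|/L_s$ then obeys $Y\le C_\alpha\theta(Y+1)$, which proves the claim.

By Eq.~(\ref{eq:beals}), each commutation of an $r_j$ through $B(s)$ costs a factor $\hbar/w\le w$. Therefore $\tilde r(s)/L_s$ maps localized families to localized families. Applying this repeatedly, every localized $\phi$ satisfies
\begin{equation}\label{eq:moments}
\|r^\alpha\tilde U(s)\phi\|\le C_\alpha L_s^{|\alpha|}.
\end{equation}

\emph{Step 3: removing the cutoff.} Put $y=x/\ell_s$. Let $g$ be a symbol that vanishes for $|y|\le1$ and obeys $|\partial_y^\alpha g|\le C_\alpha(1+|y|)^3$. We show that
\begin{equation}\label{eq:tail}
\|\Op(g)\tilde U(s)\phi\|=O(\hbar^\infty),
\end{equation}
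meaning smaller than every power of $\hbar$. Write $g=\sum_jy_j^{2N}g_N$. For $2N>2n+3$, every $y$-derivative of $g_N$ has a Fourier transform with bounded $L^1$ norm, so its quantization is uniformly bounded. The Weyl calculus gives, for any symbol $g'$,
\[
\Op(y_jg')=\Op(g')\,\frac{r_j}{\ell_s}\pm\frac{i\hbar}{2\ell_s^2}\Op(\partial_{y_{\bar\jmath}}g'),
\]
where $\bar\jmath$ is the index conjugate to $j$. Use this rule $2N$ times. Each use gains a factor $1/K$, either from Eq.~(\ref{eq:moments}) or from $\hbar/\ell_s^2\le1/K$. Since $N$ is arbitrary, Eq.~(\ref{eq:tail}) follows.

The symbol of $H-\tilde H$ is of this type. Duhamel's formula thus gives $\|(U-\tilde U)\phi\|=O(\hbar^\infty)$ for localized $\phi$. To extend this to the norms $\|\phi\|_k=\sum_{|\alpha|\le k}\|r^\alpha\phi\|$, we use a crude growth bound. The exact velocity has the symbol $\sum_jx_jg_j(x)$, where the $g_j$ are bounded with all their derivatives. The Calder\'on--Vaillancourt theorem bounds $\|\Op(g_j)\|$ by finitely many such derivatives, uniformly for $\hbar\le1$~\cite{Zworski}. Differentiating $U^\dagger r^\alpha U\phi$ in time and applying Gronwall's inequality, we obtain
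\[
\|U^{\pm1}\phi\|_k\le C_ke^{C_kt}\|\phi\|_k\le\hbar^{-C_k'}\|\phi\|_k .
\]
The same bound holds for $\tilde U$, by Eq.~(\ref{eq:fourier}).

Call a vector \emph{negligible} if it is $O(\hbar^\infty)$ in every norm $\|\cdot\|_k$. This property is preserved by $U^{\pm1}$, $\tilde U^{\pm1}$ and $r$. The inequality $\|\phi\|_k^2\le C\|\phi\|\|\phi\|_{2k}$ shows that $(U-\tilde U)\phi$ is negligible for localized $\phi$. So is
\[
\big(r(t)-\tilde r(t)\big)\phi=U^\dagger r(U-\tilde U)\phi+U^\dagger(\tilde U-U)\tilde r(t)\phi,
\]
because $\tilde r(t)\phi/L_t$ is localized. Applying this to $\phi$ and to $M_v\phi/w$, we conclude that $(Z_t-\tilde Z_t)\phi$ is negligible.

\emph{Step 4: the responses.} The states $\psi^\sigma$ with $0\le\sigma\le w$ are uniformly localized. Since $m\ge1$, Eq.~(\ref{eq:W}) gives
\begin{equation}\label{eq:Zpsi}
\big\|\big(Z_t(v)-\Phi_tv\big)\psi^\sigma\big\|\le C\theta m .
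\end{equation}
As $C\theta\le\hbar^{-\eta}\rho$, this proves Eq.~(\ref{eq:main}) for $R_t$ and $\mathcal O_t$. Equation (\ref{eq:speed}) supplies the lower bound on the complexity,
\[
\mathcal N_t(v)\ge\frac1\epsilon\Big|\int_0^\epsilon d\sigma\,\langle\psi^\sigma|Z_t(v)|\psi^\sigma\rangle\Big|\ge|\Phi_tv|-C\theta m .
\]
For the upper bound we drive the state along the curve $U\psi^\sigma$, whose tangent is $i\hbar\partial_\sigma U\psi^\sigma=UM_v\psi^\sigma$. The generator $\tilde G=\tilde UM_v\tilde U^\dagger$ has cost $\sup_{|u|=1}\|u\cdot\tilde Z_t(v)\|\le|\Phi_tv|+C\theta m$. It produces the tangent up to the vector
\[
\xi=(U-\tilde U)M_v\psi^\sigma+\tilde G(\tilde U-U)\psi^\sigma ,
\]
which is negligible. Moreover $\langle U\psi^\sigma|\xi\rangle$ is real, being a difference of two expectation values. Adding the operator $\Gamma$ of Eq.~(\ref{eq:rank2}) to $\tilde G$ therefore makes the protocol exact, at an extra cost $O(\hbar^\infty)$ per unit $\sigma$. This completes the proof of Theorem 1.

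\vspace{5pt}
\emph{Complexity and OTOC---}
The correspondence in Ref.~\cite{YC} requires the evolved perturbation to lie in the span of the generators. The cost (\ref{eq:cost}) removes this requirement. For the unitary $U_\epsilon=UD(\epsilon v)U^\dagger$, at any $\hbar$ and any $t$,
\begin{equation}\label{eq:unitary}
\lim_{\epsilon\to0}\frac{\mathcal C^u[U_\epsilon]}{\epsilon}=\sup_{|u|=1}\|u\cdot Z_t(v)\| .
\end{equation}
The constant protocol $G=UM_vU^\dagger$ gives the upper bound. Conversely, integrating the velocity along any protocol gives $\mathcal C^u[U_\epsilon]\ge\|U_\epsilon^\dagger(u\cdot r)U_\epsilon-u\cdot r\|$. After division by $\epsilon$, the matrix elements of this operator converge to those of $U(u\cdot Z_t)U^\dagger$, which gives the lower bound.

Equation (\ref{eq:unitary}) is a direct consequence of the choice of cost, and it does not depend on the state. The relation for the state complexity is dynamical. By Theorem 1,
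\begin{equation}
|\mathcal N_t(v)-\mathcal O_t(v)|\le2\hbar^{-\eta}\rho\,m .
\end{equation}
The OTOC evaluated in a localized state thus follows the complexity in each direction, including its dependence on $z_0$. Equation (\ref{eq:Zpsi}) extends to complex $v$ by linearity. Theorem 2 therefore also covers the quantum Lyapunov spectrum of Ref.~\cite{Gharibyan}, in localized states. The convergence is pointwise in $z_0$. It makes no claim about averages over packets or about eigenstates, and other growth rates have been reported numerically at finite $\hbar$~\cite{Rozenbaum,Jin}.

\vspace{5pt}
\emph{Breakdown---}
We next ask whether the times (\ref{eq:window}) are real limits. From now on $\psi$ is the coherent state at $z_0$, $w=\sqrt\hbar$, and $\mu_i$ refers to $\mathcal N_t$. For $n=1$, write $\lambda=\lambda_1>0$ and let $a$ be a unit vector in the stable direction at $z_0$. Define
\begin{equation}\label{eq:beta}
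\beta=\int_0^\infty ds\;h'''(z_s)\big[\Phi_sa,\Phi_sa,\Phi_sJa\big].
\end{equation}
The integrand is at most $e^{-\lambda s+o(s)}$. As shown below, $\beta$ measures how the accumulated stretching changes when $z_0$ moves along its stable direction.

\smallskip
\textbf{Theorem 3.} \emph{(a) Let $H$ be time independent and confining, $c\,r^2-C\le H\le C(1+r^2)$. Then $\mu_1\le C\hbar^{-1/2}$ for all $t$ and all $0<\epsilon\le w$.}

\emph{(b) Let $n=1$, let $z_t$ be regular with $\beta\ne0$, and put $t=\zeta t_E$ with $0<\zeta<1$ fixed. Take the upper or lower limit $\epsilon\to0$ in $\mathcal N_t$. Then}
\begin{equation}\label{eq:rebound}
\mu_2=\hbar^{\frac12\min(\zeta,\,1-\zeta)+o(1)} .
\end{equation}

\emph{(c) In the setting of (b), let $z_t$ be bounded. Replace $\mathcal F$ by any cost on Weyl quantized generators such that}
\begin{equation}\label{eq:penalty}
\mathcal F'(\Op(g))\ge c\Big(|\nabla g(0)|+\max_{2\le|\alpha|\le N_0}\sup|\partial^\alpha g|\Big),
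\end{equation}
\emph{where $N_0$ is a sufficiently large absolute constant. Then $\liminf t^{-1}\ln\mu_2\ge0$.}
\smallskip

Since $\hbar^{-1/2}=e^{\lambda_1t_E}$, part (a) shows that no confined system sustains the rate $\lambda_1$ beyond $(1+\delta)t_E$. Part (b) shows that the contracting response decays at rate $\lambda$ until $t_2=t_E/2$, and then grows at rate $\lambda$. Condition (\ref{eq:penalty}) holds when the Heisenberg algebra is enlarged by quadratic generators, or by generators with bounded derivatives, with large enough $\hbar$-independent penalties. By part (c), the complexity distance in such a geometry misses the negative exponent at every fraction of the Ehrenfest time.

To prove (a), work in the original frame and apply Eq.~(\ref{eq:rank2}) with $\phi=U\psi^\sigma$ and $\xi=U(M_v-v\cdot Jz_0)\psi^\sigma$. The subtracted constant only changes a phase. Energy conservation gives $\|rU\phi'\|\le C(\|r\phi'\|+\|\phi'\|)$ for every $\phi'$ and $t$. Hence $\|r\phi\|\le C$ and $\|\xi\|+\|r\xi\|\le Cw$, so the cost is at most $Cw/\hbar$.

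For (b) and (c), we compute how the width $S$ of $U\psi^\sigma$ depends on $\sigma$ at $\sigma=0$. We write $O^*(Y)$ for a quantity bounded by $\hbar^{-\eta}Y$ for every $\eta>0$, once $\hbar$ is small. Since $\kappa$ is arbitrary, this notation absorbs powers of $K$.

Equation (\ref{eq:beals}) and Step 3 give $r(t)\psi=\Phi_tr\psi+O^*(\rho^2)$ in the moving frame. Next,
\[
W(t)=\int_0^tds\,\Phi_{t,s}\big[T_s(\Phi_sv)+T_s(W(s))\big].
\]
The second term is $O^*(\rho^2m)$ by Eq.~(\ref{eq:W}). In the first, $T_s(\Phi_sv)$ is the Heisenberg operator with symbol $J(\chi Q_s)''\Phi_sv$. If $Q_s^{(3)}$ is the cubic Taylor term, then
\[
\chi Q_s=Q_s^{(3)}-(1-\chi)Q_s^{(3)}+\chi\,(Q_s-Q_s^{(3)}).
\]
The middle term contributes $O(\hbar^\infty)$ on $\psi$, by Eq.~(\ref{eq:tail}). The last has a quantized Hessian of norm $O(\ell_s^2)$. The cubic term gives $Jh'''(z_s)[\Phi_sv,\tilde r(s)]$, in which $\tilde r(s)=\Phi_sr+O(\theta L_s)$. Altogether,
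\begin{equation}\label{eq:second}
Z_t(v)\psi=\big[\Phi_tv+(\partial_v\Phi_t)\,r\big]\psi+O^*(\rho^2m).
\end{equation}
Here $\partial_v\Phi_t=\int_0^tds\,\Phi_{t,s}Jh'''(z_s)[\Phi_sv]\Phi_s$ is the derivative of the Jacobian with respect to $z_0$. Its norm is $O^*(e^{\lambda t}m)$.

A coherent state has $\mathrm{Cov}(r_j,r_k)=\hbar\delta_{jk}/2$, and $\partial_\sigma S^2=2\sum_j\mathrm{Cov}(r_j(t),Z_t(v)_j)$. Therefore
\[
\begin{aligned}
S^2&=\tfrac\hbar2\,\mathrm{tr}(\Phi_t^T\Phi_t)+O^*(\rho^3),\\
\partial_\sigma S^2&=\hbar\,\mathrm{tr}(\Phi_t^T\partial_v\Phi_t)+O^*(\rho^3m).
\end{aligned}
\]
For $n=1$ the singular values of $\Phi_t$ are $\|\Phi_t\|^{\pm1}$. It follows that $S=\rho\,\hbar^{o(1)}$ and
\begin{equation}\label{eq:logS}
\partial_\sigma\ln S=\partial_v\ln\|\Phi_t\|+O^*\big((\rho+e^{-\lambda t})m\big).
\end{equation}

Let $a_t$ be the unit vector most contracted by $\Phi_t$, with $a_t\cdot a\ge0$. Then $Ja_t$ is the most expanded one, and $\partial_v\ln\|\Phi_t\|=Ja_t\cdot\Phi_t^{-1}(\partial_v\Phi_t)Ja_t$. Using $\Phi_s^{-1}J=J\Phi_s^T$, this becomes
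\begin{equation}\label{eq:dlog}
\partial_v\ln\|\Phi_t\|=\int_0^tds\,h'''(z_s)\big[\Phi_sv,\Phi_sa_t,\Phi_sJa_t\big].
\end{equation}
Since $|a\cdot Ja_t|\,\|\Phi_t\|\le|\Phi_ta|$, we have $|a_t-a|=O^*(e^{-2\lambda t})$.

Decompose the unit vector as $v=v_0a+\tau e^{-\lambda t}Ja$, so that $m=O^*(1+|\tau|)$. We use $|\Phi_sa|=O^*(e^{-\lambda s})$ and $\|\Phi_s\|=O^*(e^{\lambda s})$ in Eq.~(\ref{eq:dlog}). Replacing $a_t$ by $a$, and $v$ by $v_0a$, then changes the integral by $O^*(e^{-\lambda t}+|\tau|)$. For $|\tau|\le1$ we obtain
\begin{equation}\label{eq:shape}
|\partial_\sigma\ln S|=|\beta|+o(1)+O^*(|\tau|).
\end{equation}
For every $\tau$ and every $\eta>0$, Theorem 1 also gives
\begin{equation}\label{eq:centre}
|R_tv|\ge\hbar^\eta|\tau|-O^*(e^{-\lambda t}+\rho).
\end{equation}
Every perturbation thus either moves the center of the packet or changes its width.

Now $e^{-\lambda t}=\hbar^{\zeta/2}$ and $\rho=\hbar^{(1-\zeta)/2}$. For $\zeta<\frac12$, part (b) is Theorem 2. For $\zeta\ge\frac12$, Theorem 1 with $v=a$ gives $\mu_2=O^*(\rho)$. For the lower bound, fix a small $\eta'>0$ and use Eq.~(\ref{eq:speed}). If $|\tau|\ge\hbar^{-\eta'}\rho$, then $\mathcal N_t\ge|R_tv|\ge\rho$ by Eq.~(\ref{eq:centre}). Otherwise Eq.~(\ref{eq:shape}) gives $\mathcal N_t\ge|\partial_\sigma S|/\sqrt2\ge|\beta|S/2$. This proves (b). It also shows that displacements alone, which preserve $S$, cannot connect the two states for $v=a$ and small $\epsilon$.

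For (c), expand the velocity symbol $J\nabla g$ to first order about the mean $\langle r\rangle$ of the current state $\phi$. The Calder\'on--Vaillancourt theorem and the uncertainty bound $S\ge\sqrt\hbar$ give
\[
\big\|\big(X-J\nabla g(\langle r\rangle)\big)\phi\big\|\le C\mathcal F'(S+\hbar)\le C\mathcal F'S .
\]
Along any protocol, therefore,
\[
|\partial_\sigma\ln S|\le C\mathcal F',\qquad|\partial_\sigma\langle r\rangle|\le C\mathcal F'(1+|\langle r\rangle|+S).
\]
The last bracket stays bounded along protocols of small cost, because $z_t$ is bounded. The response in this geometry is thus at least $c\max(|R_tv|,|\partial_\sigma\ln S|)$. For $|\tau|\ge\hbar^{\eta'}$ it exceeds $\hbar^{2\eta'}$, by Eq.~(\ref{eq:centre}). Otherwise it exceeds $c|\beta|/2$, by Eq.~(\ref{eq:shape}). Since $\eta'$ can be arbitrarily small, (c) follows.

\vspace{5pt}
\emph{Model Study---}
Two examples show that $\beta\neq0$ occurs. The first is an anharmonic version of the inverted oscillator studied in Ref.~\cite{YC},
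\begin{equation}
h=\tfrac12p^2+V(q),\quad V=-\tfrac12\Omega^2q^2+\tfrac16gq^3+O(q^4),
\end{equation}
with $V$ growing quadratically to $+\infty$ at large $|q|$. At the origin, $\lambda=\Omega$ and $a=(1,-\Omega)/\sqrt{1+\Omega^2}$. We have $\Phi_sa=e^{-\Omega s}a$ and
\[
(\Phi_sJa)_q=-\frac{\Omega\cosh\Omega s+\Omega^{-1}\sinh\Omega s}{\sqrt{1+\Omega^2}} .
\]
Equation (\ref{eq:beta}) gives
\begin{equation}
\beta=-\frac{g\,(1+2\Omega^2)}{3\Omega^2(1+\Omega^2)^{3/2}} .
\end{equation}
All three parts of Theorem 3 apply whenever $g\ne0$. The exponent $\Omega$ is recovered until $\ln(1/\hbar)/2\Omega$, and $-\Omega$ until $\ln(1/\hbar)/4\Omega$. The purely quadratic model hides both limits, because its packets are displaced rigidly.

The second example is chaotic. Alternate two Hamiltonians on the plane, each for unit time. The first is quadratic and generates the cat matrix $\mathsf A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The second is $g\sin(2\pi q)(1-\cos2\pi q)$. For small $g$, the period map descends to an area-preserving Anosov map of the torus~\cite{KH}. Almost every point is then regular with $\lambda>0$, and Theorem 2 applies.

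The origin is a fixed point whose linearization is $\mathsf A$. Since $\mathsf A$ is symmetric, $a$ and $Ja$ are its eigenvectors, with eigenvalues $\nu^{-1}$ and $\nu=(3+\sqrt5)/2$. Summing over the kicks gives
\begin{equation}
\beta(0)=\frac{24\pi^3g\,a_q^2a_p}{\nu-1},
\end{equation}
which is nonzero for $g\neq0$. The stable direction is continuous in $z_0$, and the integral (\ref{eq:beta}) converges uniformly for small $g$. Hence $\beta\ne0$ on an open set. The turnaround (\ref{eq:rebound}) therefore occurs on a set of positive measure, and the time $t_2$ cannot be improved even for almost every initial condition.

\vspace{5pt}
In summary, charging each generator for its phase space speed gives a complexity geometry in which nonlinear quantum systems display the full Lyapunov spectrum of each regular trajectory. The nonnegative exponents survive to the Ehrenfest time, and the OTOC in the same state reproduces them. The negative exponents can disappear earlier, once reshaping a packet costs more than moving it. These results hold for a fixed number of degrees of freedom. We have not shown that the times $t_i$ are optimal for the intermediate exponents, and beyond $t_E$ we have only the ceiling of Theorem 3(a).

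\end{document}
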